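# The Computational Price of Adapting to Black-box Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A test that receives black-box predictions of unknown accuracy needs more observations than an oracle that knows the accuracies. In the Gaussian sequence model, the best possible ratio, the adaptivity gap $\mathsf G_*$, was known only for orthogonal predictions. We treat arbitrary predictions and find a computational barrier with an exact exponent. We give a polynomial-time test whose gap is at most $\mathsf G_*^{3/2}$, up to logarithmic factors, for every family of predictions. Under the planted clique conjecture, no polynomial-time procedure achieves a smaller exponent. Indeed, there are predictions in $\mathbb R^d$ with $\mathsf G_*\approx d^{1/3}$ on which such a procedure does essentially no better than the gap $d^{1/2}$ obtained by discarding them. The guarantee rests on a minimax lower bound that holds for all predictions. The same law governs testing against a polyhedral cone, where the likelihood ratio test attains the exponent $3/2$.

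## 1 Introduction

Predictive models are cheap to run and hard to audit. An analyst may hold many predictions of the data distribution, from different models or from refits of one model, without knowing which are accurate. Prediction-powered inference (Angelopoulos et al., 2023) and universal inference (Wasserman et al., 2020) show how to remain valid in this situation. Much less is known about how to extract all of the available power.

Kania et al. (2026) formalized this question in the Gaussian sequence model. They found the sample size required by an oracle that knows the accuracy of every prediction. They also showed that, for $m$ orthogonal predictions, not knowing the accuracies costs a factor $\sqrt m$. Real predictions are rarely orthogonal. For general predictions they proposed a test and gave a lower bound that does not match it. This left open what adaptation costs in general, and how close a practical test can come to that cost.

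In this work, we show that the two questions have different answers. One convex program yields a test that is within the power $3/2$ of optimal for all predictions. Under a standard hardness assumption, no polynomial-time procedure improves on that power.

**Outline.** Section 1.1 states the results and Section 2 fixes the framework. Section 3 constructs the test. Sections 4 and 5 develop the statistical and computational lower bounds. Section 6 treats alternatives inside the cone of predictions, and Section 7 discusses limitations. Proofs are in the supplementary material.

**Notation.** We fix $\alpha,\beta>0$ with $\alpha+\beta<1$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that depend only on $\alpha$ and $\beta$. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $\Pi_C$ for projection onto a closed convex set $C$, and $a_+=a\vee0$. A test is *valid* if it has level $\alpha$. It is *powerful at* $\theta$ if it rejects with probability at least $1-\beta$ under $\theta$.

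### 1.1 Overview of main results

We observe a sample mean $X\sim\mathcal N(\theta,I_d/n)$ and test $H_0:\theta=0$. We are given fixed nonzero predictions $\hat\theta_1,\dots,\hat\theta_m$. Their directions $\hat u_i=\hat\theta_i/\|\hat\theta_i\|$ are the columns of $\hat U$, and they generate the cone
$$K=\{\hat Uw:w\in\mathbb R_+^m\}.$$
When $\operatorname{rank}\hat U\le d/2$, the oracle needs a sample size of order
$$n_{\rm or}(\theta)=\frac1{\|\Pi_K\theta\|^2}\wedge\frac{\sqrt d}{\|\theta\|^2}\tag{1}$$
to detect $\theta$ (Lemma 1). The *adaptivity gap* of a test is the largest multiple of this sample size at which it can still fail:
$$\mathsf G(\psi)=1\vee\sup\Big\{\frac n{n_{\rm or}(\theta)}:\psi\text{ is not powerful at }\theta\Big\},\qquad \mathsf G_*=\inf_{\psi\text{ valid}}\mathsf G(\psi).\tag{2}$$
The chi-squared test ignores the predictions and has gap of order $\sqrt d$.

**The dispersion of the predictions.** Suppose that a subspace $E$ and a vector $h$ satisfy
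$$\operatorname{dist}(\hat u_i,E)\le\langle h,\hat u_i\rangle\quad\text{for all }i\in[m].\tag{3}$$
Then whatever part of a prediction lies outside $E$ is controlled by its agreement with the consensus $h$. Let $\omega(q)$ be the smallest value of $\|h\|^2$ in (3) over subspaces with $\dim E\le q$, or $\infty$ if there is none. We call $\omega$ the *dispersion*. For instance, $1/\omega(0)$ is the largest squared cosine similarity that one direction can share, with positive sign, with all of the predictions. Define
$$\mathsf D=\min_q\{\sqrt q+\omega(q)\},\qquad \mathsf N=\min_q\{q+\omega(q)\},$$
where $q$ ranges over the nonnegative integers. Then $1\le\sqrt{\mathsf N}\le\mathsf D\le\mathsf N\le m$.

**Theorem 1 (A polynomial-time test).** *There is a valid polynomial-time test $\psi_{\rm PS}$ with $\mathsf G(\psi_{\rm PS})\lesssim\mathsf D\log(em)$ for every family of predictions.*

**Theorem 2 (Lower bound for arbitrary predictions).** *For every family of predictions,*
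$$\mathsf G_*\gtrsim\frac{\sqrt{\mathsf N}}{\log(e\mathsf N)}\ \vee\ \frac1{\log^2(e\mathsf N)}\,\sup_{q\ge\mathsf N}\ \omega(q)\Big(1\wedge\frac{\sqrt q}{\mathsf N}\Big).$$

**The exponent $3/2$.** At $q=\mathsf D^2/4$ we have $\omega(q)\ge\mathsf D/2$. Theorem 2 therefore gives
$$\mathsf G_*\gtrsim\frac{\sqrt{\mathsf N}}{\log(e\mathsf N)}\vee\frac{\mathsf D^2}{\mathsf N\log^2(e\mathsf N)}\ \ge\ \frac{\mathsf D^{2/3}}{\log^{4/3}(e\mathsf N)}.$$
If $\mathsf D^2/4<\mathsf N$, the second term is bounded and there is nothing to prove for it. The last step takes a geometric mean with weights $2/3$ and $1/3$.

Thus $\psi_{\rm PS}$ is optimal up to logarithms at both ends of the range, $\mathsf D\asymp\sqrt{\mathsf N}$ and $\mathsf D\asymp\mathsf N$. For all predictions,
$$\boxed{\ \mathsf G(\psi_{\rm PS})\lesssim\mathsf G_*^{3/2}\,\log^3(em).\ }\tag{4}$$

**Can a fast test do better?** The exponent in (4) cannot be improved.

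**Theorem 3 (Computational lower bound).** *Assume the planted clique conjecture. Let $\psi$ be a polynomial-time procedure and let $\delta>0$. For all large $d$ there are $m\le d^3$ predictions in $\mathbb R^d$, with $\operatorname{rank}\hat U\le d/2$, for which*
$$\mathsf G_*\le d^{1/3+\delta}\qquad\text{and}\qquad\mathsf G(\psi)\ge d^{1/2-\delta}.$$

In particular, no polynomial-time procedure guarantees $\mathsf G(\psi)\le\mathsf G_*^{\,c}(md)^{o(1)}$ with $c<3/2$.

**Aligned predictions.** Our bounds match, up to logarithms, on the design used in the simulations of Kania et al. (2026).

**Corollary 1.** *Suppose that $m\ge2$ and all pairwise cosine similarities equal $\rho\in[0,1/2]$. Then*
$$\frac{\rho^{-1}\wedge\sqrt m}{\log^2(em)}\lesssim\mathsf G_*\le\mathsf G(\psi_{\rm PS})\lesssim(\rho^{-1}\wedge\sqrt m)\log(em).$$
*The adaptive tests of Kania et al., based on standard or intrinsic projection, have gap $\gtrsim\sqrt m$.*

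For constant $\rho>0$, the gap therefore drops from $\sqrt m$ to $\log m$. This is consistent with their guarantee for intrinsic projection, which is stated relative to a shrunken signal and not relative to the oracle.

**Well-specified predictions.** Suppose instead that $\theta$ is known to be a nonnegative combination of the predictions. This is the cone testing problem of Wei et al. (2019). Define the rescaled squared testing radii
$$\mathsf R(\psi)=1\vee\sup\{n\|\theta\|^2:\theta\in K,\ \psi\text{ is not powerful at }\theta\},\qquad\mathsf R_*=\inf_{\psi\text{ valid}}\mathsf R(\psi).$$

**Theorem 4 (Polyhedral cones).** *For every cone with $m$ generators, the likelihood ratio test satisfies*
$$\mathsf R(\psi_{\rm LR})\lesssim\mathsf R_*^{3/2}\log^{3/2}(em).$$
*Moreover, Theorem 3 holds with $\mathsf R$ in place of $\mathsf G$.*

The likelihood ratio test is known to be suboptimal for some cones. Theorem 4 bounds its loss on polyhedral cones and shows that no polynomial-time test has a better worst-case exponent.

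### 1.2 Related work

The framework, the oracle rate and the orthogonal case are due to Kania et al. (2026). Their work extends the structure-agnostic viewpoint of Balakrishnan et al. (2023) to testing. Aliakbarpour et al. (2024) study the testing of discrete distributions with a prediction.

Wei et al. (2019) characterize the radius of the likelihood ratio test for convex cones. They also give a general minimax lower bound, which is not always sharp. Abdalla et al. (2026) bound the detection radius of an arbitrary set of directions from below, and show that the bound is sharp under regularity conditions. Li and Neykov (2026) construct polynomial-time tests for a class of type-2 constraint sets by approximating Kolmogorov widths. Our dispersion is a one-sided, conic relative of these widths.

Several of our tools have precedents. Pairing a quadratic statistic with a maximum is familiar from sparse detection (Ingster et al., 2010; Fan et al., 2015). Kolmogorov widths were used for estimation over polytopes by Javanmard and Zhang (2012). Splitting a polytope into a low-dimensional part and short residuals appears in Nikolov et al. (2013). Our lower bound uses a ridge-regularized form of the change of density of Lewis (1978), and its prior generalizes the sparse priors of Baraud (2002) and Kania et al. (2026).

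Reductions from planted clique to statistical problems include Berthet and Rigollet (2013) and Ma and Wu (2015). Our Gaussian step is close to the rejection kernels of Brennan et al. (2018). Wang et al. (2016) used planted clique to show that restricted isometry is hard to certify, and a related phenomenon underlies our hard instance. We know of no earlier computational lower bound for adaptation to predictions or for testing against a polyhedral cone.

## 2 Adaptation in the minimax framework

The oracle of Kania et al. (2026) is told $\epsilon>0$ and $r\in\mathbb R_+^m$. It must be powerful throughout
$$\Theta(\epsilon,r)=\{\theta:\|\theta\|\ge\epsilon\text{ and }\|\theta-\hat\theta_i\|\le r_i\text{ for all }i\}.$$
Let $n_*(\epsilon,r)$ be the infimum of the real $n>0$ for which some valid test does so. The next lemma restates their oracle rate in terms of $K$.

**Lemma 1.** *If $\operatorname{rank}\hat U\le d/2$ and $\theta\neq0$, then $\inf\{n_*(\epsilon,r):\theta\in\Theta(\epsilon,r)\}\asymp n_{\rm or}(\theta)$.*

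Up to constants, then, $\mathsf G(\psi)$ is the smallest factor by which $\psi$ must inflate the oracle's sample size to succeed for all $(\epsilon,r)$ at once. The remaining results take (1) and (2) as definitions and need no rank condition.

Rescaling $X$ and $\theta$ by $\sqrt n$ leaves $K$, $\mathsf G_*$ and $\mathsf R_*$ unchanged. **From now on we take $n=1$** and write $Z\sim\mathcal N(\theta,I_d)$ for the data.

A *procedure* is a randomized algorithm that receives rational predictions and $Z$, and is valid for every family of predictions. It is *polynomial-time* if its running time is polynomial in $m$, $d$ and the bit length of the predictions. As is customary, we ignore exponentially small errors from rounding $Z$ and from drawing Gaussian variables; see Ma and Wu (2015).

**Planted clique conjecture.** *Fix $\delta>0$ and let $\kappa\le N^{1/2-\delta}$. No randomized polynomial-time algorithm distinguishes $G(N,1/2)$ from the same graph with a uniformly planted $\kappa$-clique, except with advantage tending to zero.*

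## 3 A polynomial-time test for arbitrary predictions

We tune the test with the second-order cone program
$$\min_{A\in\mathbb R^{d\times d},\ h\in\mathbb R^d}\ \|A\|_F+\|h\|^2\quad\text{subject to}\quad\|\hat u_i-A\hat u_i\|\le\langle h,\hat u_i\rangle\ \text{ for all }i.\tag{5}$$
Its value is at most $\mathsf D$, since we may take $A=\Pi_E$. The relaxation loses only a constant.

**Lemma 2.** *From any matrix $A$ one can compute a subspace $E$ with $\dim E\le4\|A\|_F^2$ and $\operatorname{dist}(u,E)\le2\|u-Au\|$ for all $u$.*

After doubling $h$, we obtain a pair that satisfies (3) and has $\sqrt{\dim E}+\|h\|^2\le4\mathsf D$. Let $\tilde u_i$ be the unit vector along $\hat u_i-\Pi_E\hat u_i$, or zero if $\hat u_i\in E$. The *project-and-scan* test $\psi_{\rm PS}$ rejects if
$$\|Z\|^2>\chi^2_{d,1-\alpha/3}\quad\text{or}\quad\|\Pi_EZ\|^2>\chi^2_{\dim E,1-\alpha/3}\quad\text{or}\quad\max_i\langle Z,\tilde u_i\rangle>z_{1-\alpha/(3m)}.$$
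It is valid by the union bound. Its power comes from a deterministic inequality.

**Lemma 3.** *If $(E,h)$ satisfies (3), then $\|\Pi_Kx\|\le\|\Pi_Ex\|+\|h\|\max_i\langle x,\tilde u_i\rangle_+$ for all $x\in\mathbb R^d$.*

So any signal that the oracle can see appears either in $E$ or along a single residual direction.

## 4 The cost of adapting to arbitrary predictions

To prove Theorem 2, we show that the existence of a good test forces the dispersion to be small. By duality, it is enough to treat one weighting of the predictions at a time.

**Lemma 4 (Duality).** *Let $a,b>0$. Suppose that for every $w\in\mathbb R_+^m$ with $\|\hat Uw\|\le1$ there is a matrix $A$ with $\|A\|_F\le a$ and $\sum_iw_i\|\hat u_i-A\hat u_i\|\le b$. Then $\omega(4a^2)\le4b^2$.*

Fix such a $w$ and put $\mu=\hat Uw$. Discard the indices with $w_i=0$, and fix $\lambda>0$. We next move the predictions to a convenient position.

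**Lemma 5 (Regularized Lewis position).** *There is a symmetric matrix $0\prec T\preceq I$ such that, with $z_i=T\hat u_i/\|T\hat u_i\|$ and $\ell_i=\lambda w_i\|T\hat u_i\|$,*
$$\Gamma:=\sum_i\ell_iz_iz_i^\top=I-T^2.$$

Put $L=\sum_i\ell_i=\operatorname{Tr}\Gamma$. Since $(I-T)^2\preceq I-T^2$, the matrix $A=I-T$ satisfies
$$\|A\|_F^2\le L\qquad\text{and}\qquad\sum_iw_i\|\hat u_i-A\hat u_i\|=L/\lambda.\tag{6}$$

Draw independent $\xi_i\sim\operatorname{Poisson}(\ell_i)$, and let
$$x=\sum_i(\xi_i-\ell_i)z_i,\qquad\eta=\frac{1-\alpha-\beta}{10}.$$
The vector $x$ is centered and is built from the transformed directions $z_i$. The key fact is that it nevertheless lies in the original cone after a small shift.

**Lemma 6.** *Let $t=2+\log((1+L)/\eta)$. With probability at least $1-\eta$, there is a vector $f$ with $\|f\|\le1$ such that $v=x+f+t\lambda\mu\in K$.*

Call vectors $(a_i)$ *admissible* if $\max_i\|a_i\|\le1$ and $\Gamma_a=\sum_i\ell_ia_ia_i^\top$ satisfies $\|\Gamma_a\|_F\le1$. Our prior is the law of $\eta\vartheta$, where $\vartheta=\sum_i(\xi_i-\ell_i)a_i$.

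**Lemma 7.** *For admissible $(a_i)$, the mixture $\mathbb E\,\mathcal N(\eta\vartheta,I_d)$ is within total variation distance $\eta$ of $\mathcal N(0,I_d)$.*

The signal $\eta\vartheta$ cannot be detected, yet it shares its Poisson variables with the element $v$ of $K$. This gives the following constraints.

**Lemma 8.** *Let $\psi$ be a valid test.*

*(a) For all admissible $(a_i)$,* $\ \sum_i\ell_i\langle a_i,z_i\rangle\lesssim\sqrt{\mathsf G(\psi)}\,\big(1+\sqrt L+\lambda\log(e+L)\big).$

*(b)* $\ \sqrt L\wedge L\big(1+\lambda\log(e+L)\big)^{-2}\lesssim\mathsf R(\psi).$

Theorem 2 follows by applying part (a) with two values of $\lambda$.

## 5 The cost of computation

The hard predictions form many nearly orthogonal clusters. One prediction from each cluster belongs to a hidden coalition, whose small deviations add up along one direction. We build this structure from a graph.

Fix a rational $\delta\in(0,1/6)$ and set
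$$k=\lfloor d/4\rfloor,\qquad\kappa=\lceil k^{1/4-\delta/2}\rceil^2,\qquad M=\lceil k^{1/3}\rceil^2,\qquad\nu=1/\log k.$$
Take a graph on $2k$ vertices, and call half of them rows and the other half columns. Fix a rational invertible $M\times M$ matrix $H$.

1. Draw $Y\sim\mathcal N(0,I_k)$. Keep each row $r$ independently with probability $\varphi(Y_r)$, where $\varphi(y)=1\wedge\frac12e^{\nu y-\nu^2/2}$.
2. Form $B\in\{\pm1\}^{k\times k}$. A kept row has $+1$ at its neighbors among the columns and $-1$ elsewhere. Every other row is drawn uniformly.
3. For each set $\tau$ of three columns, let $\chi_\tau\in\{\pm1\}^k$ be the entrywise product of those columns of $B$. Draw a label $a(\tau)\in[M]$ independently and uniformly.
4. Output the $m=\binom k3$ predictions and the data
$$\hat\theta_\tau=(He_{a(\tau)},\ \chi_\tau,\ 0),\qquad Z=(W',\ Y,\ W'')\qquad\text{in }\mathbb R^M\times\mathbb R^k\times\mathbb R^{d-M-k}.$$
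Here $e_a$ is a coordinate vector, and $W'$ and $W''$ are fresh standard Gaussian vectors.

For large $d$ the rank is at most $M+k\le d/2$. When a $\kappa$-clique is planted, let $S$ be its set of columns and $J$ its set of kept rows. Let $F$ be the subspace spanned by the first block and by the coordinates $J$ of the second block, so that $\dim F\le2M$.

**Lemma 9 (Distribution of the data).** *Without a planted clique, $Z\sim\mathcal N(0,I_d)$ independently of the predictions. With one, the conditional law of $Z$ given $(S,J,B,a)$ is uniformly within total variation distance $o(1)$ of $\mathcal N(\theta_J,I_d)$, where $\theta_J=(0,\nu\mathbf 1_J,0)$.*

**Lemma 10 (Geometry of the predictions).** *With a planted clique, the following hold with probability $1-o(1)$.*

*(i) $\kappa/5\le|J|\le\kappa$.*

*(ii) $K$ contains a vector $v^*=(H\mathbf 1/M,\ \mathbf 1_J+b,\ 0)$, where $\|b\|\le1$ and $b$ vanishes on $J$.*

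*(iii) If $v\in K$ has first block $Hy$, then $\operatorname{dist}^2(v,F)\le2k\|y\|^2$.*

By (ii), $\theta_J$ is well aligned with the cone, so a procedure with a small gap would detect the clique. By (iii), the cone is close to the low-dimensional subspace $F$, so $\mathsf G_*$ is small. The subspace $F$ is determined by the predictions, but it is hard to compute.

## 6 Well-specified predictions

For alternatives in $K$, the likelihood ratio statistic is $\|\Pi_KZ\|^2$, which is computed by nonnegative least squares. We calibrate it by simulation. The test $\psi_{\rm LR}$ rejects if the statistic exceeds its value on each of $\lceil1/\alpha\rceil$ independent null draws. This test is valid and runs in polynomial time.

**Lemma 11.** *For every family of predictions, $\mathsf R(\psi_{\rm LR})\lesssim\sqrt{\mathsf N\log(em)}$ and $\mathsf N\lesssim\mathsf R_*^3\log^2(e\mathsf R_*)$.*

The chi-squared test on the span of $K$ gives $\mathsf R_*\lesssim\sqrt m$, so Lemma 11 implies the first claim of Theorem 4. The second claim uses the construction of Section 5 with a different matrix $H$.

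## 7 Discussion

Our results suggest a rule for combining predictions with data. One should spend a chi-squared test on the few directions in which the predictions disagree strongly, and examine what remains of each prediction individually. Within polynomial time, the worst-case guarantee of this rule cannot be improved beyond subpolynomial factors.

There are three limitations. First, Theorems 1 and 2 do not determine $\mathsf G_*$ for every family; in general they place it between $\mathsf D^{2/3}$ and $\mathsf D$, up to logarithms. Second, Theorem 3 is conditional and worst-case, and it counts the time spent processing the predictions. We do not know the right exponent when unlimited preprocessing is allowed. Third, we have not optimized the logarithmic factors.

# Supplementary material

We use two standard facts throughout. A fixed-level chi-squared test on a nonzero subspace $E$ is powerful once $\|\Pi_E\theta\|^2\ge C\sqrt{\dim E}$. Also, $\|\Pi_K\theta\|=\max\{\langle\theta,v\rangle:v\in K,\ \|v\|\le1\}$.

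## A Oracle inference (Lemma 1)

**Upper bound.** Take $\epsilon=\|\theta\|$ and $r_i=\|\theta-\hat\theta_i\|$. Every $\theta'\in\Theta(\epsilon,r)$ satisfies
$$2\langle\theta',\hat\theta_i\rangle=\|\theta'\|^2+\|\hat\theta_i\|^2-\|\theta'-\hat\theta_i\|^2\ge2\langle\theta,\hat\theta_i\rangle.$$
Hence $\langle\theta',\Pi_K\theta\rangle\ge\|\Pi_K\theta\|^2$. The better of the $z$-test along $\Pi_K\theta$ and the chi-squared test gives $n_*(\epsilon,r)\lesssim n_{\rm or}(\theta)$.

**Lower bound.** We use the prior of Kania et al. (2026). Let $\theta\in\Theta(\epsilon,r)$, and let $\zeta$ be a uniform unit vector orthogonal to all predictions. Put
$$\theta'=\Pi_K\theta+\big(\|\theta\|^2-\|\Pi_K\theta\|^2\big)^{1/2}\zeta.$$
Then $\|\theta'\|=\|\theta\|$ and $\langle\theta',\hat u_i\rangle=\langle\Pi_K\theta,\hat u_i\rangle\ge\langle\theta,\hat u_i\rangle$, so $\theta'\in\Theta(\epsilon,r)$.

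The vector $\zeta$ ranges over a sphere in dimension at least $d/2$. For an independent copy $\theta''$, the chi-squared divergence of the mixture from the null therefore satisfies
$$1+\chi^2=\mathbb Ee^{n\langle\theta',\theta''\rangle}\le\exp\big(n\|\Pi_K\theta\|^2+n^2\|\theta\|^4/d\big).$$
If $n\le c\,n_{\rm or}(\theta)$ for a small constant $c$, the total variation distance is below $1-\alpha-\beta$. No valid test is then powerful throughout $\Theta(\epsilon,r)$. ∎

## B Performance of the test

**Proof of Lemma 2.** Write $A=A_1+A_2$, where $A_1$ collects the singular values larger than $1/2$. Then $\operatorname{rank}A_1\le4\|A\|_F^2$ and $\|(I-A_2)^{-1}\|_{\rm op}\le2$. Let $E$ be the range of $(I-A_2)^{-1}A_1$. The claim follows from
$$u-(I-A_2)^{-1}A_1u=(I-A_2)^{-1}(u-Au).\qquad∎$$

**Proof of Lemma 3.** For $v=\hat Uw$ with $w\ge0$,
$$\langle x,v\rangle=\langle\Pi_Ex,v\rangle+\sum_iw_i\operatorname{dist}(\hat u_i,E)\langle x,\tilde u_i\rangle\le\|\Pi_Ex\|\,\|v\|+\langle h,v\rangle\max_i\langle x,\tilde u_i\rangle_+.$$
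Maximize over $\|v\|\le1$. ∎

**Proof of Theorem 1.** If $\psi_{\rm PS}$ is not powerful at $\theta$, then none of its three components is. Thus
$$\|\theta\|^2\lesssim\sqrt d,\qquad\|\Pi_E\theta\|^2\lesssim\sqrt{\dim E},\qquad\max_i\langle\theta,\tilde u_i\rangle_+^2\lesssim\log(em).$$
Lemma 3 gives $\|\Pi_K\theta\|^2\lesssim\mathsf D\log(em)$, which bounds the gap.

It remains to check that an approximate solution of (5) suffices. By Carathéodory's theorem, each $v\in K$ equals $\hat Uw$ with $w\ge0$ supported on linearly independent predictions. For rational inputs, this gives $\varepsilon\|w\|_1\le\|v\|$ for an explicit $\varepsilon>0$ with $\log(1/\varepsilon)$ polynomial in the input size. Violating (3) by $O(\varepsilon)$ therefore only replaces $\|h\|$ by $\|h\|+O(1)$ in Lemma 3. This is harmless because $\mathsf D\ge1$.

Relax the constraints in (5) by $\varepsilon$ and restrict to $\|A\|_F,\|h\|\le\sqrt d+1$. The feasible set is bounded and contains a ball of radius $\varepsilon/2$ around $(I,0)$. The ellipsoid method thus solves the program to constant accuracy in polynomial time. The test is valid for whichever subspace is computed. ∎

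## C Lower bound on the performance of adaptive tests

### C.1 Geometric lemmas

**Proof of Lemma 4.** By homogeneity, every $w\ge0$ satisfies
$$\min_{\|A\|_F\le a}\sum_iw_i\|\hat u_i-A\hat u_i\|\le b\|\hat Uw\|.$$
When $\hat Uw=0$, this follows by applying the hypothesis to arbitrarily large multiples of $w$.

Consider $\sum_iw_i\big(\|\hat u_i-A\hat u_i\|-\langle h,\hat u_i\rangle\big)$. It is linear in $w$ on the simplex, and convex in $(A,h)$ on the compact set $\{\|A\|_F\le a,\ \|h\|\le b\}$. For each $w$, its minimum is at most zero. By the minimax theorem, one pair $(A,h)$ in this set satisfies all the constraints in (5). Apply Lemma 2. ∎

**Proof of Lemma 5.** Minimize
$$\tfrac12\|T\|_F^2+\lambda\sum_iw_i\|T\hat u_i\|-\log|\det T|$$
over invertible matrices. The sublevel sets are compact, so a minimizer exists. The objective is invariant under left multiplication by orthogonal matrices, so we may take $T$ positive definite. Differentiating along $(I+sQ)T$ at $s=0$ gives $\operatorname{Tr}[Q(T^2+\Gamma-I)]=0$ for every matrix $Q$. Hence $T^2+\Gamma=I$, and $T\preceq I$. ∎

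Let $\phi(s)=e^s-1-s$, so that $\phi(s)\le s^2$ for $|s|\le1$. If $\max_i\|a_i\|\le1$, then
$$\log\mathbb Ee^{\langle b,\vartheta\rangle}=\sum_i\ell_i\phi(\langle b,a_i\rangle),\quad\text{which is at most }b^\top\Gamma_ab\text{ when }\|b\|\le1.\tag{7}$$
The same holds for $x$, with $z_i$ and $\Gamma$ in place of $a_i$ and $\Gamma_a$.

**Proof of Lemma 6.** Let $y=(I+T)^{-1}x$, so that $\Gamma y=(I-T)x$. Put $t_0=t-2$ and $r_i=(\langle z_i,y\rangle-t_0)_+$.

Since $\|(I+T)^{-1}z_i\|\le1$, (7) gives $\mathbb Ee^{\langle z_i,y\rangle}\le e$. The inequality $s_+\le e^{s-1}$ then gives $\mathbb Er_i\le e^{-t_0}=\eta/(1+L)$. By Markov's inequality, the vector $f_0=\sum_i\ell_ir_iz_i$ has norm at most one with probability at least $1-\eta$.

On this event, the coefficients
$$c_i=\xi_i+\ell_i\big(t_0+r_i-\langle z_i,y\rangle\big)+\ell_i\big(1-\langle z_i,f_0\rangle\big)$$
are nonnegative. Using $\sum_i\ell_iz_i=\lambda T\mu$, we obtain
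$$\sum_ic_iz_i=(x-\Gamma y)+(f_0-\Gamma f_0)+(t_0+2)\lambda T\mu=T\,(x+Tf_0+t\lambda\mu).$$
Each $T^{-1}z_i$ is a positive multiple of $\hat u_i$. Therefore $x+Tf_0+t\lambda\mu\in K$, and we take $f=Tf_0$. ∎

### C.2 The prior

**Proof of Lemma 7.** Let $\mathcal L$ be the likelihood ratio of the mixture to the null, and let $\vartheta'$ be an independent copy of $\vartheta$. Under $Z\sim\mathcal N(\eta\vartheta',I_d)$, the mean of $\mathcal L(Z)$ is $\mathbb E_\vartheta e^{\eta^2\langle\vartheta,\vartheta'\rangle}$. Jensen's inequality and two uses of (7) give
$$\begin{aligned}\mathrm{KL}&\le\mathbb E_{\vartheta'}\log\mathbb E_\vartheta e^{\eta^2\langle\vartheta,\vartheta'\rangle}=\sum_i\ell_i\big(\mathbb Ee^{\eta^2\langle a_i,\vartheta'\rangle}-1\big)\\&\le\sum_i\ell_i\big(e^{\eta^4a_i^\top\Gamma_aa_i}-1\big)\le2\eta^4\|\Gamma_a\|_F^2\le2\eta^4.\end{aligned}$$
Here we used $\mathbb E\vartheta'=0$ and $a_i^\top\Gamma_aa_i\le1$. Pinsker's inequality finishes the proof. ∎

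**Proof of Lemma 8.** Fix admissible $(a_i)$. The second and fourth cumulants of $\xi_i$ both equal $\ell_i$, so
$$\operatorname{Var}\langle\vartheta,x\rangle\le2\operatorname{Tr}(\Gamma_a\Gamma)+\sum_i\ell_i\langle a_i,z_i\rangle^2\le3L.$$
Likewise, $\operatorname{Var}\|x\|^2\le3L$. Also $\mathbb E\|\vartheta\|^2\le L$ and $\mathbb E\langle\vartheta,\mu\rangle^2\le1$. Hence, with probability at least $1-5\eta$, the conclusion of Lemma 6 holds together with
$$\Big|\langle\vartheta,x\rangle-\sum_i\ell_i\langle a_i,z_i\rangle\Big|\le\sqrt{\tfrac{3L}\eta},\qquad\big|\|x\|^2-L\big|\le\sqrt{\tfrac{3L}\eta},\qquad\|\vartheta\|^2\le\tfrac L\eta,\qquad\langle\vartheta,\mu\rangle^2\le\tfrac1\eta.\tag{8}$$

Let $\pi(\theta)$ be the rejection probability of $\psi$. Lemma 7 gives $\mathbb E\pi(\eta\vartheta)\le\alpha+\eta$. Since $1-\beta-\eta=\alpha+9\eta$, Markov's inequality gives
$$\mathbb P\{\pi(\eta\vartheta)<1-\beta-\eta\}\ge1-\frac{\alpha+\eta}{\alpha+9\eta}\ge8\eta.$$
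We may therefore fix an outcome for which $v\in K$, (8) holds, and $\pi(\eta\vartheta)<1-\beta-\eta$. The test is then not powerful at any point within distance $\eta$ of $\eta\vartheta$.

*Part (a).* We have $\|\Pi_K(\eta\vartheta)\|^2\le\mathsf G(\psi)$, so
$$\langle\vartheta,v\rangle\lesssim\sqrt{\mathsf G(\psi)}\,\|v\|\lesssim\sqrt{\mathsf G(\psi)}\,(1+\sqrt L+t\lambda).$$
By (8), $\langle\vartheta,v\rangle\ge\sum_i\ell_i\langle a_i,z_i\rangle-C(\sqrt L+t\lambda)$. Finally, $\mathsf G(\psi)\ge1$ and $t\lesssim\log(e+L)$.

*Part (b).* We may assume $L\ge12/\eta$, since otherwise the claim is trivial. Take $a_i=\sigma z_i$ with $\sigma=L^{-1/4}\wedge(1+t\lambda)^{-1}$. These vectors are admissible because $\|\Gamma\|_F^2\le L$.

The point $\eta\sigma v$ lies in $K$ and is within distance $\eta$ of $\eta\vartheta=\eta\sigma x$. Thus $\|\eta\sigma v\|^2\le\mathsf R(\psi)$, and $\sigma\|x\|\lesssim\sqrt{\mathsf R(\psi)}$. By (8), $\|x\|^2\ge L/2$, so $\sigma^2L\lesssim\mathsf R(\psi)$. ∎

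### C.3 Proof of Theorem 2

Let $\psi$ be valid with $g=\mathsf G(\psi)<\infty$. In Steps 1 and 2, $w$ is any weighting allowed in Lemma 4.

**Step 1: bounding $\mathsf N$.** Take $\lambda=g/\log(eg)$. Suppose that $L=\gamma g^2$ with $\gamma\ge1$. The vectors $a_i=L^{-1/4}z_i$ are admissible, and $\log(e+L)\lesssim(1+\log\gamma)\log(eg)$. Lemma 8(a) gives
$$\gamma^{3/4}g^{3/2}\lesssim g^{3/2}\big(\sqrt\gamma+1+\log\gamma\big),$$
so $\gamma\lesssim1$. In all cases, therefore, $L\lesssim g^2$.

By (6), Lemma 4 applies with $a\asymp g$ and $b\asymp g\log(eg)$. It yields $\mathsf N\lesssim g^2\log^2(eg)$, and hence $g\gtrsim\sqrt{\mathsf N}/\log(e\mathsf N)$.

**Step 2: bounding the dispersion.** Now take $\lambda=\sqrt{\mathsf N}$. Let $(E_*,h_*)$ satisfy (3) with $\dim E_*+\|h_*\|^2=\mathsf N$. Since $\Gamma\preceq I$, $\|z_i\|=1$ and $T$ is a contraction,
$$L\le\operatorname{Tr}(\Pi_{TE_*}\Gamma)+\sum_i\ell_i\operatorname{dist}(z_i,TE_*)\le\dim E_*+\lambda\sum_iw_i\operatorname{dist}(\hat u_i,E_*)\le\mathsf N+\lambda\langle h_*,\mu\rangle\le2\mathsf N.$$
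By Lemma 8(a), every admissible family satisfies $\sum_i\ell_i\langle a_i,z_i\rangle\le s$, where $s=C\sqrt{g\mathsf N}\log(e\mathsf N)$.

The admissible set is the intersection of the unit balls of two norms. One is $\max_i\|a_i\|$. The other is the Schatten 4-norm of the matrix with columns $\sqrt{\ell_i}\,a_i$. The dual of the maximum of two norms is the infimal convolution of their duals. We can therefore write $z_i=z_i'+z_i''$ with
$$\sum_i\ell_i\|z_i'\|\le s\qquad\text{and}\qquad\sum_j\sigma_j^{4/3}\le s^{4/3},$$
where $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values of the matrix with columns $\sqrt{\ell_i}\,z_i''$.

Fix an integer $q\ge\mathsf N$, and let $E_1$ be spanned by the top $q$ left singular vectors of that matrix. Since $\sigma_q\le sq^{-3/4}$, we have $\sum_{j>q}\sigma_j^2\le\sigma_q^{2/3}s^{4/3}\le s^2q^{-1/2}$. By Cauchy–Schwarz,
$$\sum_i\ell_i\operatorname{dist}(z_i,E_1)\le s\big(1+\sqrt L\,q^{-1/4}\big).$$

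Let $E_0$ be spanned by the eigenvectors of $\Gamma$ with eigenvalue above $1/2$. Then $\dim E_0\le2L\le4q$ and $\|\Pi_{E_0^\perp}T^{-1}\|_{\rm op}\le\sqrt2$. The subspace $E=E_0+T^{-1}E_1$ has dimension at most $5q$. Because $w_i\hat u_i=\lambda^{-1}\ell_iT^{-1}z_i$,
$$\sum_iw_i\operatorname{dist}(\hat u_i,E)\le\frac{\sqrt2}\lambda\sum_i\ell_i\operatorname{dist}(z_i,E_1)\lesssim\sqrt g\,\log(e\mathsf N)\big(1+\sqrt{\mathsf N}\,q^{-1/4}\big).$$
Lemma 4, with $A=\Pi_E$, gives
$$\omega(20q)\lesssim g\log^2(e\mathsf N)\big(1+\mathsf N/\sqrt q\big).$$

**Conclusion.** Since $\omega$ is nonincreasing, the last display bounds the supremum in Theorem 2 over $q\ge40\mathsf N$. For $\mathsf N\le q<40\mathsf N$ we have $\omega(q)\le\mathsf N$. The corresponding terms are then $\lesssim\sqrt{\mathsf N}$ and are covered by Step 1. Take the infimum over $\psi$. ∎

### C.4 Proof of Corollary 1

Let $s=m/(1+(m-1)\rho)$, so that $s\wedge\sqrt m\asymp\rho^{-1}\wedge\sqrt m$. The average direction $\bar u=m^{-1}\sum_i\hat u_i$ satisfies $\langle\bar u,\hat u_i\rangle=\|\bar u\|^2=1/s$. Taking $h=s\bar u$ gives $\omega(0)\le s$. Since $\omega(m)=0$, we obtain $\mathsf N\le s$ and $\mathsf D\le s\wedge\sqrt m$. Theorem 1 gives the upper bound.

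All eigenvalues of $\hat U^\top\hat U$ are at least $1/2$. If $\dim E\le m/2$, it follows that
$$\sum_i\operatorname{dist}(\hat u_i,E)\ge\sum_i\operatorname{dist}^2(\hat u_i,E)\ge m/4.$$
Averaging (3) gives $1/4\le\|h\|/\sqrt s$, so $\omega(m/2)\ge s/16$. If $\mathsf N\le m/2$, use Theorem 2 with $q=m/2$. Otherwise, use its first term.

Both adaptive tests of Kania et al. are invariant under rotations of the $(m-1)$-dimensional space spanned by the differences $\hat u_i-\hat u_j$. Their power at a point of that space equals their average power over a sphere. They are therefore not powerful there when $\|\theta\|^2\le c\sqrt{m-1}$. For $\theta$ a positive multiple of $\hat u_1-\hat u_2$, we have $\|\Pi_K\theta\|\ge\langle\theta,\hat u_1\rangle\ge\|\theta\|/2$. Their gap is thus $\gtrsim\sqrt m$. ∎

## D Computational lower bound

**Proof of Lemma 9.** Without a clique, $B$ is uniform whichever rows are kept. It is therefore independent of $Y$.

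Now suppose that a clique is planted. Let $p$ be the probability that a row is kept. Let $Q_1$ and $Q_0$ be the laws of $Y_r$ given that row $r$ is kept and is not kept, respectively. Write $Q=\mathcal N(0,1)$.

The measure $2\varphi\,dQ$ has mass $2p\le1$ and is dominated by both $Q_1$ and $\mathcal N(\nu,1)$. Hence
$$\mathrm{TV}\big(Q_1,\mathcal N(\nu,1)\big)\le1-2p\le\mathbb P\big\{\mathcal N(\nu,1)>\nu^{-1}\log2\big\}=o(1/k).$$
Moreover, $dQ_0/dQ=(1-\varphi)/(1-p)\le2$.

Let $J'$ be the set of clique rows that are not kept. Given $(S,J,J')$, the rows of $B$ and the coordinates of $Y$ are all independent, with the following laws.

- Rows in $J$ equal $+1$ on $S$ and are uniform elsewhere. All other rows are uniform.
- $Y_r$ has law $Q_1$ on $J$, law $Q_0$ on $J'$, and law $Q$ elsewhere.

The law of $B$ does not depend on $J'$. So, given $(S,J,|J'|,B,a)$, the set $J'$ is uniform among the subsets of $[k]\setminus J$ of its size. Let $J''$ be an independent copy. The chi-squared divergence of the coordinates outside $J$ from the standard Gaussian law satisfies
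$$1+\chi^2\le\mathbb E\,2^{|J'\cap J''|}\le\exp\big(\kappa^2/(k-\kappa)\big)=1+o(1).$$
The second inequality is the comparison of hypergeometric and binomial variables (Hoeffding, 1963). The coordinates in $J$ add $o(\kappa/k)$ to the total variation distance. Averaging over $|J'|$ completes the proof. ∎

We use the following restricted isometry theorem (Rudelson and Vershynin, 2008; in the form of Foucart and Rauhut, 2013, Theorem 12.31).

> Let $f_1,\dots,f_m$ be orthonormal under a probability measure and bounded by one. Let $\Phi$ be the matrix of their values at $k'$ independent sample points. If $k'\ge CM\log^4m$, then with probability at least $1-m^{-\log^3m}$, every $M$-sparse vector $w$ satisfies $\|\Phi w\|^2\le\frac32k'\|w\|^2$.

**Proof of Lemma 10.** Concentration of hypergeometric and binomial variables gives (i) and $|S|\ge\kappa/3$ with probability $1-o(1)$. Condition on such $S$ and $J$. The rows of $B$ outside $J$ are then independent and uniform, and products over distinct triples are orthonormal functions of a row.

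*Part (ii).* The expected number of triples in $S$ with a given label is $\gtrsim\kappa^3/M\gtrsim k^{1/3}$. By Chernoff's bound, with probability $1-o(1)$ every label is carried by $\gtrsim\kappa^3/M$ such triples. For each label, spread weight $1/M$ evenly over those triples. Call the resulting weights $w^*$, and let $v^*=\sum_\tau w^*_\tau\hat\theta_\tau$.

The first block of $v^*$ is $H\mathbf 1/M$, and its second block equals one on $J$. The rest of the second block has expected squared norm at most
$$k\|w^*\|^2\le k\max_\tau w_\tau^*\lesssim k/\kappa^3\to0.$$
Markov's inequality gives (ii).

*Part (iii).* Apply the restricted isometry theorem to the rows outside $J$, and write $\chi_\tau'$ for the restriction of $\chi_\tau$ to those rows. Let $v=\sum_\tau w_\tau\hat\theta_\tau$ with $w\ge0$, so that $y_j=\sum_{\tau:a(\tau)=j}w_\tau$. For each label with $y_j>0$, draw a triple $\tau_j$ with that label, with probability $w_\tau/y_j$. These triples are distinct and there are at most $M$ of them. By Jensen's inequality,
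$$\operatorname{dist}^2(v,F)=\Big\|\mathbb E\sum_jy_j\chi'_{\tau_j}\Big\|^2\le\mathbb E\Big\|\sum_jy_j\chi'_{\tau_j}\Big\|^2\le2k\|y\|^2.\qquad∎$$

**Proof of Theorem 3.** Take $H=\sqrt{M\kappa}\,I$, which has integer entries. Call an outcome *good* if the conclusions of Lemma 10 hold.

*The statistical gap is small.* For a good outcome, every $v\in K$ has $\|v\|^2\ge M\kappa\|y\|^2$. By (iii), $\operatorname{dist}^2(v,F)\le2k\|v\|^2/(M\kappa)$.

Combine the chi-squared tests on $F$ and on $\mathbb R^d$, each at level $\alpha/2$. If this test is not powerful at $\theta$, then $\|\Pi_F\theta\|^2\lesssim\sqrt M$ and $\|\theta\|^2\lesssim\sqrt d$. Consequently,
$$\|\Pi_K\theta\|^2\le2\|\Pi_F\theta\|^2+\frac{4k}{M\kappa}\|\theta\|^2\lesssim\sqrt M+\frac{k^{3/2}}{M\kappa}\lesssim k^{1/3+\delta}.$$
Thus $\mathsf G_*\lesssim k^{1/3+\delta}$.

*The planted signal is strong.* For a good outcome, $\|v^*\|^2\le2\kappa+1$ and $\langle\theta_J,v^*\rangle=\nu|J|\ge\nu\kappa/5$. Therefore
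$$\|\Pi_K\theta_J\|^2\gtrsim\nu^2\kappa\asymp k^{1/2-\delta}/\log^2k.$$

*The procedure misses it.* Suppose that, for infinitely many $d$, the procedure $\psi$ is powerful at $\theta_J$ for every good outcome. We may assume that these $d$ share a residue modulo 4. Run $\psi$ on the output of the construction, which takes polynomial time. By Lemmas 9 and 10, it rejects with probability at most $\alpha$ without a clique, and at least $1-\beta-o(1)$ with one. Since $\alpha+\beta<1$, this contradicts the planted clique conjecture.

So for all large $d$, some good outcome has $\mathsf G(\psi)\ge\|\Pi_K\theta_J\|^2$. Since $k\asymp d$ and $\delta$ may be taken arbitrarily small, the theorem follows. ∎

## E Polyhedral cones

**Proof of Lemma 11.** Let $W\sim\mathcal N(0,I_d)$ and $\Delta=\mathbb E\|\Pi_KW\|^2$. Lemma 3, applied to a pair that attains $\mathsf N$, gives $\Delta\lesssim\mathsf N\log(em)$.

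We next show that $\mathsf R(\psi_{\rm LR})\lesssim1+\sqrt\Delta$. This bound is due to Wei et al. (2019), and we include a proof for our calibration. The gradient of $\|\Pi_Kx\|^2$ is $2\Pi_Kx$, so the Gaussian Poincaré inequality gives $\operatorname{Var}\|\Pi_KW\|^2\le4\Delta$. Also,
$$\|\Pi_Kx\|^2=\max_{v\in K}\{2\langle x,v\rangle-\|v\|^2\}.$$
For $\theta\in K$, the choice $v=\theta+\Pi_KW$ gives
$$\|\Pi_K(\theta+W)\|^2\ge\|\Pi_KW\|^2+2\langle\theta,W\rangle+\|\theta\|^2.$$
Apply Chebyshev's inequality to the terms on the right and to the $\lceil1/\alpha\rceil$ null draws. The test is powerful once $\|\theta\|^2\ge C(1+\sqrt\Delta)$.

For the second claim, let $\psi$ be valid with $g=\mathsf R(\psi)<\infty$, and take $\lambda=\sqrt g/\log(eg)$ in Section 4. If $L=\gamma g^2$ with $\gamma\ge1$, then Lemma 8(b) gives
$$\sqrt\gamma\wedge\frac{\gamma}{(1+\log\gamma)^{2}}\lesssim1.$$
Hence $L\lesssim g^2$. By (6), Lemma 4 applies with $a\asymp g$ and $b\asymp g^{3/2}\log(eg)$. Therefore $\mathsf N\lesssim g^3\log^2(eg)$. Take the infimum over $\psi$. ∎

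**Proof of the second claim of Theorem 4.** Let $P=\mathbf 1\mathbf 1^\top/M$, and use the construction of Section 5 with
$$H=\sqrt M\,P+M(I-P).$$
Consider a good outcome. Combine the chi-squared test on $F$ with the two-sided $z$-test along $(\mathbf 1,0,0)$, each at level $\alpha/2$. Suppose that this test is not powerful at a point $\theta\in K$ with first block $Hy$. Then
$$M\|Py\|^2\lesssim1\qquad\text{and}\qquad M^2\|(I-P)y\|^2\le\|\Pi_F\theta\|^2\lesssim\sqrt M.$$
Thus $\|y\|^2\lesssim1/M$. By Lemma 10(iii), $\|\theta\|^2\lesssim\sqrt M+k/M$. Hence $\mathsf R_*\lesssim k^{1/3}$.

On the other hand, $\|H\mathbf 1/M\|=1$. The point $\nu v^*\in K$ therefore satisfies
$$\|\nu v^*-\theta_J\|\le\sqrt2\,\nu\to0\qquad\text{and}\qquad\|\nu v^*\|^2\ge\nu^2\kappa/5.$$
So Lemma 9 remains true with $\nu v^*$ in place of $\theta_J$. The last step of the proof of Theorem 3 shows that, for all large $d$, some good outcome has $\mathsf R(\psi)\gtrsim k^{1/2-\delta}/\log^2k$. ∎
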